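\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{examples}{Examples}
\newcommand{\COL}{\operatorname{COL}}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tensor}{\mathbin{\hat{\otimes}}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Operator space structures on Fig\`a-Talamanca--Herz algebras: \\
a counterexample and a short proof}
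\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambert, Neufang, and Runde used column spaces to define matrix norms on the
Fig\`a-Talamanca--Herz algebra $A_p(G)$. Their main theorem says that
multiplication $A_p(G)\Tensor A_q(G)\to A_p(G)$ is completely bounded whenever
$q$ lies between $p$ and $2$. We show that this is false: for a suitable compact
group, it fails for all $p>4$ and all $q\in[2,p]$. We then change the matrix
norms, keeping the norm of $A_p(G)$ and the operator space structure of the
Fourier algebra. For the new matrix norms, we give a short proof of the theorem
for all groups and all exponents, with constant $1$. It follows that $G$ is
amenable if and only if $A_p(G)$ is operator amenable.
\end{abstract}

\section*{Introduction}

P.\ Eymard's Fourier algebra $A(G)$ (\cite{Eym}) carries an operator space
structure that detects the amenability of the locally compact group $G$: by a
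theorem of Z.-J.\ Ruan (\cite{Rua}), $G$ is amenable precisely when $A(G)$ is
operator amenable. To extend this to the algebras $A_p(G)$ of C.\ Herz
(\cite{Her1}), one must first supply them with matrix norms. These should induce
the given norm on $A_p(G)$, be the usual ones for $p=2$, and make multiplication
completely bounded. The algebras $OA_p(G)$ of V.\ Runde (\cite{Run}) miss the
first two requirements. M.\ Daws (\cite{Daw}) obtained an analog of Ruan's
theorem in a different category, that of $p$-operator spaces.

In \cite{LNR}, A.\ Lambert, M.\ Neufang, and V.\ Runde proposed the matrix norms
induced by $\CB(\COL(L^{p'}(G)))$, where $\COL$ is Lambert's column space
(\cite{Lam}); their approach was developed further in \cite{NR}. For $q$ between
$p$ and $2$, they state the following, with $K_{\mathbb G}$ denoting
Grothendieck's constant.
\begin{enumerate}
\item[(a)] Multiplication $A_p(G)\Tensor A_q(G)\to A_p(G)$ has $\cb$-norm at most
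$K_{\mathbb G}^2$. In particular, $A_p(G)$ is a quantized Banach algebra
(\cite[Theorem 6.4 and Corollary 6.5]{LNR}).
\item[(b)] For amenable $G$, the inclusion $A_q(G)\subset A_p(G)$ obeys the same
bound (\cite[Corollary 6.6]{LNR}).
\item[(c)] The quantized Banach algebra $A_p(G)$ is operator amenable if and only
if $G$ is amenable (\cite[Theorem 7.3]{LNR}).
\end{enumerate}

Our aim is a simple proof of these statements. \emph{For the matrix norms of
\cite{LNR}, no proof can exist.} In Section 2, we construct a compact group for
which (a) and (b) fail, with any constant, as soon as $p>4$. For this group,
$A_p(G)$ is not a quantized Banach algebra, so (c) cannot stand as formulated
either.

In Sections 3 to 5, we therefore prove (a), (b), and (c) for different matrix
norms, which meet all three requirements above. There is no further restriction
on $G$, $p$, or $q$, and $K_{\mathbb G}^2$ improves to $1$. The idea is to norm
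matrices of pseudomeasures by testing them against a family of matrix-valued
functions that is closed under tensor products. Complete contractivity of
multiplication then takes three lines. The one substantial point is that the
test functions do not change the norm of $A_p(G)$ (Proposition~\ref{dilate}).
Operator sequence spaces, their duality theory, and Grothendieck's inequality
are not needed. At the end, we prove the case $p\le q=2$ of (a) for the original
matrix norms.

Several ingredients are borrowed. Lemma~\ref{herz} is a mixed-norm form of
Herz's theorem on $p$-spaces (\cite{Her1}). The change of variables in
Proposition~\ref{dilate} is Fell's absorption principle, used in the same way in
\cite[Lemma 6.3]{LNR}. Matrices of operators on $L^p$ are normed by compressions
to $\ell^p_n$ in \cite{Daw}; we compress to $\ell^2_n$. The passage from (a) to
(b) and (c) is that of \cite{LNR} and, as there, uses the theorems of
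Leptin--Herz and Ruan.

\section{Preliminaries}

\subsection{Fig\`a-Talamanca--Herz algebras}

Throughout, $G$ is a locally compact group with left Haar measure, exponents lie
in $(1,\infty)$, and $p'$ is conjugate to $p$. We say that $q$ lies
\emph{between $p$ and $2$} if $p\le q\le2$ or $2\le q\le p$. Left translation on
$L^r(G)$ is denoted by $\lambda_r$. For $\xi\in L^p(G)$ and $\eta\in L^{p'}(G)$,
put
\[
  (\xi\ast\check\eta)(g):=\langle\lambda_{p'}(g)\eta,\xi\rangle\qquad(g\in G).
\]
The space $A_p(G)$ consists of the sums $\sum_k\xi_k\ast\check\eta_k$ with
$\sum_k\|\xi_k\|_p\|\eta_k\|_{p'}<\infty$ and is normed by the infimum of the
latter sums. Its dual is $\PM_{p'}(G)$, the $w^\ast$-closed span of
$\lambda_{p'}(G)$ in $\mathcal B(L^{p'}(G))$, under
$\langle\xi\ast\check\eta,T\rangle=\langle T\eta,\xi\rangle$. As usual,
$A(G)=A_2(G)$ and $\VN(G)=\PM_2(G)$.

The Leptin--Herz theorem says that $A_p(G)$ has a bounded approximate identity
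if and only if $G$ is amenable, and that the bound can then be taken to be $1$
(\cite[Theorem 6]{Her2}, \cite[Section 10]{Pie}).

\subsection{Matrix norms and operator amenability}

Our reference for operator spaces is \cite{ER}. We regard $a\in M_k(A_p(G))$ as
a function $G\to M_k$ and write $a\otimes b$ for $g\mapsto a(g)\otimes b(g)$.
For $T\in M_n(\PM_{p'}(G))$, let
$\pair aT:=[\langle a_{ij},T_{st}\rangle]\in M_{kn}$. Any operator space
structure on $\PM_{p'}(G)$ induces one on $A_p(G)$ through
\begin{equation}\label{predual}
  \|a\|:=\sup\{\|\pair aT\|:n\in\mathbb N,\ T\in M_n(\PM_{p'}(G)),\ \|T\|\le1\}.
\end{equation}
Multiplication $A_p(G)\Tensor A_q(G)\to A_p(G)$ has $\cb$-norm at most $C$ if and
only if $\|a\otimes b\|\le C\|a\|\|b\|$ for all matrices $a$ over $A_p(G)$ and
$b$ over $A_q(G)$ (\cite[Proposition 7.1.2]{ER}). Reordering tensor factors does
not affect matrix norms, and we do so freely.

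An algebra or bimodule that is an operator space is called \emph{quantized} if
its products are completely bounded. A quantized Banach algebra is
\emph{operator amenable} if each completely bounded derivation into the dual of
a quantized bimodule is inner. We use two results of Ruan: $A(G)$ is operator
amenable if and only if $G$ is amenable (\cite[Theorem 3.6]{Rua}), and an
operator amenable algebra with completely contractive multiplication has a
bounded approximate identity (\cite[Proposition 2.3]{Rua}).

\section{Column spaces and multiplication: a counterexample}

We begin by writing out the matrix norms of
\cite[Definitions 3.1, 3.4, and 6.1]{LNR}.

\begin{definition}
For a Banach space $E$ and a column $f\in E^n$, let
\[
  \|f\|_{\max}:=\inf\Big\{\|\alpha\|\Big(\sum_{t=1}^N\|y_t\|^2\Big)^{1/2}:
  N\in\mathbb N,\ \alpha\in M_{n,N},\ y\in E^N,\ f=\alpha y\Big\}.
\]
The operator space $\COL(E)$ is given by
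\[
  \|x\|_{\COL}:=\sup\{\|x\beta\|_{\max}:\beta\in\ell^2_n,\ \|\beta\|\le1\}
  \qquad(x\in M_n(E)).
\]
For $T\in M_n(\PM_{p'}(G))$, the norm inherited from $\CB(\COL(L^{p'}(G)))$ is
\[
  \|T\|_\col:=\sup\{\|[T_{ij}x_{kl}]\|_{\COL}:
  m\in\mathbb N,\ x\in M_m(L^{p'}(G)),\ \|x\|_{\COL}\le1\}.
\]
We write $A_p^\col(G)$ for $A_p(G)$ with the resulting norms (\ref{predual}).
\end{definition}

Two facts are immediate from the definition. A bounded operator $E\to F$ is
completely bounded from $\COL(E)$ to $\COL(F)$ with the same norm, and
\begin{equation}\label{weak}
  \Big\|\sum_kc_kf_k\Big\|\le\|c\|_2\|f\|_{\max}\qquad(c\in\ell^2_n,\ f\in E^n).
\end{equation}
Moreover, $\COL(\ell^2_n)$ is the ordinary column Hilbert space, so that
$\CB(\COL(\ell^2_n))=M_n$ completely isometrically (\cite[Theorem 3.4.1]{ER}).

Below, $\varepsilon_1,\varepsilon_2,\dots$ are independent random signs, and
$B_p$ is the constant in Khintchine's inequality
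$(\E|\sum_j\varepsilon_jc_j|^p)^{1/p}\le B_p\|c\|_2$. Compact groups carry their
Haar probability measure.

Our first lemma says that a large irreducible representation with small image
has large norm. It is a relative of the fact that, for $p>2$, uniformly
Hilbertian subspaces of $\ell^p_N$ have dimension $O(N^{2/p})$ (\cite{BDGJN}).

\begin{lemma}\label{large}
Let $G$ be compact, let $p\ge2$, and let $\rho\colon G\to M_d$ be a continuous,
irreducible, unitary representation whose image has $N<\infty$ elements. Then
\[
  \|\rho\|_{M_d(A_p^\col(G))}\ge\frac{\sqrt d}{B_pN^{1/p}}.
\]
\end{lemma}

\begin{proof}
Let $\bar\rho$ be the entrywise conjugate of $\rho$, and put
$T_{ij}:=\int_G\bar\rho_{ij}(g)\lambda_{p'}(g)\,dg$. Then
$\pair\rho T=\int_G\rho\otimes\bar\rho$ is a non-zero projection. It is thus
enough to prove that $\|T\|_\col\le B_pN^{1/p}/\sqrt d$.

Fix $x\in M_m(L^{p'}(G))$ with $\|x\|_{\COL}\le1$ and a unit vector
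$\beta=(\beta_1,\dots,\beta_d)\in\ell^2_d(\ell^2_m)$. Define
$F\colon G\to M_{d,m}$ by $F_{jk}:=(x\beta_j)_k$. If we arrange the $dm$ entries
of the column $[T_{ij}x_{kl}]\beta$ as a $d\times m$ matrix, we obtain the
function
\begin{equation}\label{output}
  z\mapsto\int_G\bar\rho(g)F(g^{-1}z)\,dg=\bar\rho(z)\gamma,
  \qquad\text{where}\quad\gamma:=\int_G\bar\rho(y)^\ast F(y)\,dy\in M_{d,m}.
\end{equation}

We claim that $\|\gamma\|\le B_p$. Let $e\in\ell^2_d$ and $c\in\ell^2_m$ be unit
vectors, and put $b_j:=(\bar\rho(\cdot)e)_j$ and $f_j:=\sum_kc_kF_{jk}$. Then
$\sum_j|b_j|^2=1$ pointwise, and (\ref{weak}) gives
$\|\sum_j\varepsilon_jf_j\|_{p'}\le\|\sum_j\varepsilon_j\beta_j\|$. By the
inequalities of H\"older and Khintchine, and since $p'\le2$,
\begin{align*}
  |e^\ast\gamma c|
  &=\Big|\E\int_G\Big(\sum_j\varepsilon_j\bar b_j\Big)
                 \Big(\sum_j\varepsilon_jf_j\Big)\Big|\\
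  &\le\Big(\E\Big\|\sum_j\varepsilon_jb_j\Big\|_p^p\Big)^{1/p}
      \Big(\E\Big\|\sum_j\varepsilon_j\beta_j\Big\|^2\Big)^{1/2}\le B_p.
\end{align*}

Now let $y_1,\dots,y_N$ be the indicator functions of the cosets of $\ker\rho$,
and let $R_1,\dots,R_N$ be the values of $\bar\rho$ on these cosets. The column
(\ref{output}) equals $\alpha y$, where $\alpha\colon\ell^2_N\to\ell^2_{dm}$ sends
$w$ to $(\sum_tw_tR_t)\gamma$. By Schur's orthogonality relations, the $d^2$
vectors $\sqrt{d/N}\,((R_t)_{ij})_{t=1}^N$ are orthonormal in $\ell^2_N$. Hence
$\sum_tw_tR_t$ has Hilbert--Schmidt norm at most $\sqrt{N/d}\,\|w\|_2$, and so
$\|\alpha\|\le B_p\sqrt{N/d}$. As $\|y_t\|_{p'}=N^{-1/p'}$, we arrive at
\[
  \|[T_{ij}x_{kl}]\beta\|_{\max}\le B_p\sqrt{N/d}\cdot N^{1/2-1/p'}
  =B_pN^{1/p}/\sqrt d.\qedhere
\]
\end{proof}

\begin{theorem}\label{false}
Let $G_n$ be the group of $n\times n$ signed permutation matrices, and let
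$G:=\prod_{n=1}^\infty G_n$. If $p>4$ and $2\le q\le p$, then neither the
multiplication $A_p^\col(G)\times A_q^\col(G)\to A_p^\col(G)$ nor the inclusion
$A(G)\subset A_p^\col(G)$ is completely bounded.
\end{theorem}

\begin{proof}
Fix $n$, and let $\sigma\colon G\to G_n\subset M_n$ be the coordinate projection.
The coordinates $\theta_1,\dots,\theta_n$ of
$z\mapsto\sigma(z)(1,\dots,1)^t$ are independent random signs on $G$. Define
\[
  W\colon\ell^2_n\to L^{q'}(G),\quad h\mapsto\sum_jh_j\theta_j,
  \qquad
  V\colon L^{q'}(G)\to\ell^2_n,\quad f\mapsto\Big(\int_Gf\theta_j\Big)_j.
\]
We have $\|W\|\le1$ because $q'\le2$, and $\|V\|=\|V^\ast\|\le B_q$ by
Khintchine's inequality. Also, $VW=\id$ and $\lambda_{q'}(g)W=W\sigma(g)$, so
that $\sigma=V\lambda_{q'}(\cdot)W$ and $\pair\sigma T=VTW$ for
$T\in\PM_{q'}(G)$. Since $V$ and $W$ keep their norms as completely bounded maps
between column spaces,
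\begin{equation}\label{small}
  \|\sigma\|_{M_n(A_q^\col(G))}\le B_q.
\end{equation}

The span of the vectors $e_{s(1)}\otimes\dots\otimes e_{s(n)}$ with $s\in S_n$ is
invariant under $\sigma^{\otimes n}$. Diagonal matrices act on it as scalars, and
permutation matrices act through the regular representation of $S_n$. The group
$S_n$ has at most $2^n$ conjugacy classes, hence an irreducible representation of
dimension $d$ with $d^2\ge n!/2^n$. Thus $\sigma^{\otimes n}$ has an irreducible
subrepresentation $\rho$ of this dimension. Its image has at most $2^nn!$
elements, so Lemma~\ref{large} yields
\begin{equation}\label{growth}
  \|\sigma^{\otimes n}\|_{M_{n^n}(A_p^\col(G))}\ge\|\rho\|_{M_d(A_p^\col(G))}
  \ge B_p^{-1}\,2^{-n/2}\,(n!)^{\frac14-\frac1p}.
\end{equation}

Suppose that multiplication has $\cb$-norm $C<\infty$. Multiplying the constant
function $1$ by $\sigma$ a total of $n$ times, we see from (\ref{small}) that the
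left side of (\ref{growth}) is at most $(CB_q)^n$. For $p>4$ and large $n$, this
is impossible. Finally, $\rho$ is a subrepresentation of $\lambda_2$ and so has
norm $1$ in $M_d(A(G))$. Hence (\ref{growth}) also settles the claim about the
inclusion.
\end{proof}

\begin{remark}
The error in \cite{LNR} occurs in the proof of Proposition 4.4. There, two
operators of equal norm are evaluated at a vector $\xi$. From the fact that the
two evaluations vanish for the same $\xi$, it is inferred that they have equal
norms. This does not follow, and \cite[Theorems 4.6 and 5.8]{LNR} rest on that
inference.
\end{remark}

\section{Compressing regular representations on $L^p$-spaces}

We return to an arbitrary locally compact group $G$. Nothing from Section 2 is
used in the proof of (a), (b), and (c) that begins here.

\begin{lemma}\label{herz}
Let $r:=p'$, suppose that the sequence $r,r_1,\dots,r_m,2$ is monotone, and let
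$E:=L^{r_1}(X_1,L^{r_2}(X_2,\dots,L^{r_m}(X_m)\dots))$ for measure spaces
$X_1,\dots,X_m$.
\begin{enumerate}
\item[\rm(i)] For $T\in\mathcal B(L^r(G))$, the operator $T\otimes\id_E$ on
$L^r(G,E)$ has norm at most $\|T\|$.
\item[\rm(ii)] For $F\in L^r(G,E)$ and $\Phi\in L^r(G,E)^\ast$, the function
$a(g):=\langle(\lambda_r(g)\otimes\id_E)F,\Phi\rangle$ lies in $A_p(G)$, and
$\langle a,T\rangle=\langle(T\otimes\id_E)F,\Phi\rangle$ for all $T\in\PM_r(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Approximating by sums of products of simple functions, we may suppose that
each $X_j$ is a finite set with counting measure. By the Riesz--Thorin theorem
for mixed norms (\cite{BP}), the tuples $(1/r_1,\dots,1/r_m)$ for which (i) holds
form a convex set. Our tuple is a convex combination of the tuples
$(1/r,\dots,1/r,1/2,\dots,1/2)$, so it suffices to treat
$E=\ell^r_k(\ell^2_l)$. Independent complex Gaussian variables embed this space
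isometrically into an $L^r$-space, and for such spaces (i) is Fubini's theorem.

(ii) As $E$ is reflexive, $L^r(G,E)^\ast=L^p(G,E^\ast)$. The claim is clear if $F$
and $\Phi$ are finite sums of elementary tensors. In that case, (i) and the
duality $A_p(G)^\ast=\PM_r(G)$ give $\|a\|\le\|F\|\|\Phi\|$. The general case
follows by density.
\end{proof}

\begin{definition}
A \emph{$p$-block} is a function $g\mapsto V\lambda_{p'}(g)W\in M_n$, where
$W\colon\ell^2_n\to L^{p'}(G)$ and $V\colon L^{p'}(G)\to\ell^2_n$ are such that
\[
  W\otimes\id_H\colon\ell^2_n(H)\to L^{p'}(G,H)
  \qquad\text{and}\qquad
  V\otimes\id_H\colon L^{p'}(G,H)\to\ell^2_n(H)
\]
are contractions for each finite-dimensional Hilbert space $H$. We denote by
$\U_p$ the set of all products $u_0\otimes\dots\otimes u_m$, $m\ge0$, in which
$u_j$ is a $q_j$-block, $q_0=p$, and $q_1,\dots,q_m$ lie between $p$ and $2$.
\end{definition}

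\begin{examples}\leavevmode
\begin{enumerate}
\item If $\|\xi\|_p\le1$ and $\|\eta\|_{p'}\le1$, then $\xi\ast\check\eta$ is a
$p$-block with $n=1$, by H\"older's inequality.
\item If $W\colon\ell^2_n\to L^2(G)$ is an isometry, then
$W^\ast\lambda_2(\cdot)W$ is a $2$-block.
\end{enumerate}
\end{examples}

By construction,
\begin{equation}\label{closed}
  u\otimes v\in\U_p\qquad(u\in\U_p,\ v\in\U_q,\ q\text{ between $p$ and $2$}).
\end{equation}

\begin{proposition}\label{dilate}
If $u\colon G\to M_n$ belongs to $\U_p$, then $u\in M_n(A_p(G))$. Moreover, there
are a space $E$ as in Lemma~{\rm\ref{herz}} and contractions
$W\colon\ell^2_n\to L^{p'}(G,E)$ and $V\colon L^{p'}(G,E)\to\ell^2_n$ with
\[
  \pair uT=V(T\otimes\id_E)W\qquad(T\in\PM_{p'}(G)).
\]
In particular, $\|\pair uT\|\le\|T\|$ for $T\in\PM_{p'}(G)$.
\end{proposition}

\begin{proof}
Write $u=u_0\otimes\dots\otimes u_m$ with
$u_j=V_j\lambda_{r_j}(\cdot)W_j\colon G\to M_{n_j}$. Order the factors so that
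$p'=r_0,r_1,\dots,r_m,2$ is monotone. Starting from
$H_{m+1}:=E_{m+1}:=\mathbb C$, put
\[
  H_j:=\ell^2_{n_j}(H_{j+1})\qquad\text{and}\qquad E_j:=L^{r_j}(G,E_{j+1}).
\]
The map $W_j\otimes\dots\otimes W_m$ factors as
$H_j\to L^{r_j}(G,H_{j+1})\to E_j$. The first arrow is $W_j\otimes\id$, and the
second applies $W_{j+1}\otimes\dots\otimes W_m$ pointwise. By downward induction,
$W':=W_0\otimes\dots\otimes W_m\colon H_0\to E_0$ is a contraction. Reversing the
arrows shows the same for $V':=V_0\otimes\dots\otimes V_m\colon E_0\to H_0$.

Let $E:=E_1$, and let $\tau:=\lambda_{r_1}\otimes\dots\otimes\lambda_{r_m}$, a
strongly continuous, isometric representation of $G$ on $E$. Then
$u(g)=V'(\lambda_{p'}(g)\otimes\tau(g))W'$. The formula
$(SF)(z):=\tau(z^{-1})F(z)$ defines an invertible isometry $S$ of $L^{p'}(G,E)$
with
\[
  S(\lambda_{p'}(g)\otimes\tau(g))=(\lambda_{p'}(g)\otimes\id_E)S\qquad(g\in G).
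\]
With $V:=V'S^{-1}$ and $W:=SW'$, we thus have
$u(g)=V(\lambda_{p'}(g)\otimes\id_E)W$. Now apply Lemma~\ref{herz}.
\end{proof}

\section{A completely contractive structure for Fig\`a-Talamanca--Herz algebras}

\begin{definition}\label{new}
For $T\in M_n(\PM_{p'}(G))$, let
\[
  \|T\|:=\sup\{\|\pair uT\|:u\in\U_p\}.
\]
From now on, $A_p(G)$ carries the corresponding matrix norms (\ref{predual}).
\end{definition}

\begin{proposition}\label{compatible}
Definition~{\rm\ref{new}} yields operator space structures over the Banach spaces
$\PM_{p'}(G)$ and $A_p(G)$, and the former is the operator space dual of the
latter. For $p=2$, these are the usual structures of $\VN(G)$ and $A(G)$.
\end{proposition}

\begin{proof}
For $n=1$, the supremum is at most the operator norm of $T$ by
Proposition~\ref{dilate}, and at least that norm by Example 1. So
$T\mapsto(\pair uT)_{u\in\U_p}$ embeds $\PM_{p'}(G)$ isometrically into an
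$\ell^\infty$-sum of matrix algebras, and our matrix norms are the induced ones.
Each $u\in\U_p$ has norm at most $1$ in (\ref{predual}), which gives the duality.

If $p=2$, the space $E$ in Proposition~\ref{dilate} is a Hilbert space, so
$\|T\|$ is at most the usual norm of $T\in M_n(\VN(G))$. Conversely, the usual
norm is the supremum of the norms of the compressions $[W^\ast T_{ij}W]$ from
Example 2.
\end{proof}

\begin{theorem}\label{main}
For every locally compact group $G$, every $p\in(1,\infty)$, and every $q$
between $p$ and $2$, pointwise multiplication is a complete contraction
$A_p(G)\Tensor A_q(G)\to A_p(G)$.
\end{theorem}

\begin{proof}
By Example 1, (\ref{closed}), and Proposition~\ref{dilate}, the product
$(\xi\ast\check\eta)(\xi_1\ast\check\eta_1)$ lies in the unit ball of $A_p(G)$
whenever $\xi,\eta,\xi_1,\eta_1$ are unit vectors in $L^p(G)$, $L^{p'}(G)$,
$L^q(G)$, $L^{q'}(G)$, respectively. Hence multiplication
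$A_p(G)\times A_q(G)\to A_p(G)$ is well defined and contractive.

Let $a$, $b$, and $T$ be matrices over $A_p(G)$, $A_q(G)$, and $\PM_{p'}(G)$. By
the previous paragraph, we can define matrices $T\cdot b$ over $\PM_{p'}(G)$ and
$a\cdot T$ over $\PM_{q'}(G)$ by requiring that, for all $a$ and $b$ and up to
the order of tensor factors,
\[
  \pair a{T\cdot b}=\pair{a\otimes b}T=\pair b{a\cdot T}.
\]
Starting from (\ref{closed}), we obtain in turn
\begin{align}
  \|T\cdot v\|&=\sup_{u\in\U_p}\|\pair{u\otimes v}T\|\le\|T\|
     \qquad(v\in\U_q),\notag\\
  \|a\cdot T\|&=\sup_{v\in\U_q}\|\pair a{T\cdot v}\|\le\|a\|\|T\|,\label{two}\\
  \|\pair{a\otimes b}T\|&=\|\pair b{a\cdot T}\|\le\|a\|\|b\|\|T\|.\label{three}
\end{align}
Therefore $\|a\otimes b\|\le\|a\|\|b\|$.
\end{proof}

The case $q=p$ reads:

\begin{corollary}
$A_p(G)$ is a completely contractive Banach algebra.
\end{corollary}

\begin{corollary}\label{inclusion}
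If $G$ is amenable and $q$ lies between $p$ and $2$, then $A_q(G)$ is a dense
subalgebra of $A_p(G)$, and the inclusion is a complete contraction.
\end{corollary}

\begin{proof}
The span $D$ of the functions $\xi\ast\check\eta$ with $\xi,\eta\in C_c(G)$ is
dense in both algebras. Let $(e_i)$ be an approximate identity of $A_p(G)$ bounded
by $1$. For $b\in M_n(D)$, Theorem~\ref{main} gives
\[
  \|b\|_{M_n(A_p(G))}=\lim_i\|e_ib\|_{M_n(A_p(G))}\le\|b\|_{M_n(A_q(G))}.
\]
So $\id_D$ extends to a complete contraction $A_q(G)\to A_p(G)$. This extension is
the inclusion, since both norms dominate the supremum norm.
\end{proof}

\section{Operator amenability of $A_p(G)$}

\begin{theorem}\label{amen}
For a locally compact group $G$ and the matrix norms of
Definition~{\rm\ref{new}}, these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ is amenable;
\item[\rm(ii)] $A(G)$ is operator amenable;
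\item[\rm(iii)] $A_p(G)$ is operator amenable for all $p\in(1,\infty)$;
\item[\rm(iv)] $A_p(G)$ is operator amenable for some $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{compatible}, the equivalence of (i) and (ii) is Ruan's
theorem. Suppose that both hold, and let $\delta$ be a completely bounded
derivation from $A_p(G)$ into the dual of a quantized bimodule $E$. By
Corollary~\ref{inclusion}, $E$ is a quantized $A(G)$-bimodule and
$\delta|_{A(G)}$ is completely bounded. So $\delta$ agrees with an inner
derivation on $A(G)$ and, by density, on $A_p(G)$. This proves (iii), which
implies (iv). If (iv) holds, then $A_p(G)$ has a bounded approximate identity,
and the Leptin--Herz theorem gives (i).
\end{proof}

This completes the proof of (a), (b), and (c). We close with a range of exponents
in which the column structure itself can be used.

\begin{proposition}\label{survives}
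For $p\le2$, multiplication $A_p^\col(G)\Tensor A(G)\to A_p^\col(G)$ has
$\cb$-norm at most $4/\pi\le K_{\mathbb G}$. If, in addition, $G$ is amenable,
then every completely bounded derivation from $A_p^\col(G)$ into the dual of a
quantized bimodule is inner.
\end{proposition}

\begin{proof}
Put $r:=p'\ge2$ and $\kappa:=2/\sqrt\pi$. We first show that
\begin{equation}\label{lattice}
  \|f\|_{L^r(G,\ell^2_n)}\le\|f\|_{\max}\le\kappa\|f\|_{L^r(G,\ell^2_n)}
  \qquad(f\in L^r(G)^n).
\end{equation}
The left inequality follows from the triangle inequality in $L^{r/2}(G)$. For the
right one, we use the familiar proof of the little Grothendieck theorem. Let
$\omega_1,\dots,\omega_n$ be independent standard complex Gaussian variables on
$\Omega$, so that $\E|\omega_1|=1/\kappa$. For $Y\in L^2(\Omega,L^r(G))$, we have
$\|(\E\,\omega_jY)_j\|_{\max}\le\|Y\|$. Indeed, for simple $Y$ this follows from
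the definition and the orthonormality of the $\omega_j$, and simple functions are
dense. Take
$Y(z):=\kappa\|f(z)\|_2\operatorname{sgn}\big(\sum_k\bar\omega_kf_k(z)\big)$.
Unitary invariance of the Gaussian vector gives $\E\,\omega_jY=f_j$, and
(\ref{lattice}) follows.

Fix $T\in M_n(\PM_r(G))$ with $\|T\|_\col\le1$. Given Hilbert spaces $H$ and $K$
with $\dim H<\infty$ and an operator $X\colon H\to L^r(G,K)$, define
\[
  T\circ X\colon\ell^2_n(H)\to L^r(G,\ell^2_n(K)),\quad
  (\beta_j)_j\mapsto\Big(\sum_j(T_{ij}\otimes\id_K)X\beta_j\Big)_i.
\]
If $\dim K<\infty$, then $X$ is a rectangular matrix over $L^r(G)$ and
$T\circ X=[T_{ij}X_{kl}]$, so (\ref{lattice}) gives $\|T\circ X\|\le\kappa\|X\|$.
Finite-rank projections on $K$ extend this estimate to all $K$.

Let $v=W^\ast\lambda_2(\cdot)W\colon G\to M_k$ be as in Example 2. The isometries
$J(z):=\lambda_2(z^{-1})W$ act pointwise as a map
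$J\colon L^r(G,\ell^2_k)\to L^r(G,L^2(G))$. Their adjoints give a map $J'$ in the
opposite direction. As operators on $L^r(G,\ell^2_k)$,
\[
  R\cdot v=J'(R\otimes\id_{L^2(G)})J\qquad(R\in\PM_r(G)).
\]
Indeed, both sides equal $\lambda_r(g)\otimes v(g)$ for $R=\lambda_r(g)$, and
their coefficients are $w^\ast$-continuous in $R$ by Lemma~\ref{herz}(ii).

Now let $x\in M_m(L^r(G))$ with $\|x\|_{\COL}\le1$. For
$\beta=\sum_l\beta_l\otimes e_l\in\ell^2_m\otimes\ell^2_k$, put
$(X\beta)(z):=(x(z)\otimes J(z))\beta$. Then
\[
  \|X\beta\|^2=\Big\|\sum_l\|x(\cdot)\beta_l\|_2^2\Big\|_{r/2}
  \le\sum_l\|x\beta_l\|_{\max}^2\le\|\beta\|^2,
\]
so $\|T\circ X\|\le\kappa$. The matrix $(T\cdot v)\circ x$ is $T\circ X$ followed
by the pointwise contractions $\id\otimes J(z)^\ast$. By (\ref{lattice}), its
$\COL$-norm is at most $\kappa^2$, and thus $\|T\cdot v\|_\col\le\kappa^2$.

The functions $v$ of Example 2 suffice to norm matrices over $\VN(G)$. Hence
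(\ref{two}) and (\ref{three}) hold with the extra factor $\kappa^2=4/\pi$, which
is the first assertion. The second follows from it by the arguments for
Corollary~\ref{inclusion} and Theorem~\ref{amen}.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For the column structure, (a) is therefore true if $p\le q=2$ and false in
general if $p>4$. We do not decide the cases $p\le q<2$ and $2<p\le4$.
\item One can ask whether completely bounded derivations from $A_p^\col(G)$ into
dual modules are inner even when multiplication is not completely bounded. For
amenable $G$ and $p>2$, the argument of \cite{LNR} does not establish this, and we
neither prove nor disprove it.
\end{enumerate}
\end{remarks}

\end{document}
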